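\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{A Short Proof of the Robust Alon--Frankl--Lov\'asz Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Alon--Frankl--Lov\'asz theorem, every $r$-edge-colouring of the complete
$t$-graph on $n$ vertices has a monochromatic matching of size
$\lfloor(n+r-1)/(t+r-1)\rfloor$. Liu, Turevskii, Wang and Yan showed that, for
large $n$, the same exact bound holds in every $t$-graph of minimum degree at
least $(1-c)\binom{n-1}{t-1}$, where $c=c(r,t)>0$. We give a short,
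self-contained proof of their theorem with explicit constants. It uses no
topology, regularity lemma, nibble or passage to a limit. The main new idea is
that the expected contributions of the vertices to the matching number of a
random induced subhypergraph form an approximate fractional cover. The exact
matching is then found by the pigeonhole principle and Hall's theorem.
\end{abstract}

\maketitle

\section{Introduction}

One of the basic questions of Ramsey theory asks how many disjoint edges of one
colour can be found in every edge-colouring of a given hypergraph. Cockayne and
Lorimer~\cite{CL} answered it for complete graphs. For complete $t$-uniform
hypergraphs ($t$-graphs) the answer is the following theorem~\cite{AFL}, which
contains Lov\'asz's solution of Kneser's conjecture~\cite{Lovasz}. We write
$\nu(\chi)$ for the size of a largest monochromatic matching in an
edge-colouring $\chi$.

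\begin{theorem}[Alon, Frankl and Lov\'asz]\label{thm:AFL}
For $r,t\ge2$, the minimum of $\nu(\chi)$ over all $r$-edge-colourings $\chi$
of $K_n^{(t)}$ is $\lfloor(n+r-1)/(t+r-1)\rfloor$.
\end{theorem}

The proof in~\cite{AFL} is topological. Liu, Turevskii, Wang and
Yan~\cite{LTWY} recently found a combinatorial proof for large $n$, which also
allows a small proportion of the edges at each vertex to be missing. The
following is their main result.

\begin{theorem}[Robust AFL theorem {\cite[Theorem~1.2]{LTWY}}]\label{thm:main}
For all $r\ge1$ and $t\ge2$ there are $c>0$ and $n_0$ with the following
property. If $\cG$ is a $t$-graph on $n\ge n_0$ vertices with minimum degree
$\delta(\cG)\ge(1-c)\binom{n-1}{t-1}$, and $\chi$ is an $r$-edge-colouring of
$\cG$, then
\[
\nu(\chi)\ge\left\lfloor\frac{n+r-1}{t+r-1}\right\rfloor .
\]
\end{theorem}

We give a simpler proof of Theorem~\ref{thm:main}. Beyond elementary calculus
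and probability, it relies only on the theorems of Carath\'eodory and Hall. In
particular, it does not use Theorem~\ref{thm:AFL}. It also shows that one can
take $1/c$ and $n_0$ to be at most $(t+r-1)^{O(rt^2)}$.

The proof has three steps. We attach a vector of covering weights to each
vertex, show that these vectors split the vertex set into $r$ classes, and use
the classes to find the matching. This plan comes from~\cite{LTWY}, but we carry
out the first and last steps by different and shorter arguments. Most of the
saving is due to Lemma~\ref{lem:weights}, which reads the weights directly from
the matching number. There is no reduced hypergraph, and no fractional matching
has to be converted into an integral one. Table~\ref{tab} compares the two
proofs.

\begin{table}[htbp]
\centering\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{>{\raggedright\arraybackslash}p{0.17\textwidth}
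>{\raggedright\arraybackslash}p{0.41\textwidth}
>{\raggedright\arraybackslash}p{0.33\textwidth}}
\toprule
\textbf{Step}&\textbf{In \cite{LTWY}}&\textbf{Here}\\
\midrule
Covering weights&Weak hypergraph regularity, LP duality and an embedding lemma&
One polynomial expansion (Lemma~\ref{lem:weights})\\
Vertex classes&Rigidity for limits of cluster weights, then transfer from
clusters to edges&Rigidity for a finite set of vertex weights
(Lemmas~\ref{lem:rigid} and~\ref{lem:stable})\\
Exact matching&Absorption of exceptional vertices, a deficit identity, cyclic
switching and a diagonal argument&Pigeonhole and Hall's theorem
(Section~\ref{sec:proof})\\
\bottomrule
\end{tabular}
\vspace{0.2cm}
\caption{\footnotesize The two proofs of Theorem~\ref{thm:main}.}\label{tab}
\end{table}

\subsection{Related work}

Gishboliner, Glock, Michaeli and Sgueglia~\cite{GGMS} used
Theorem~\ref{thm:AFL} to prove asymptotic versions of it for almost complete and
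random hosts. Keevash and Michaeli~\cite{KM} extended these to hosts with no
large $t$-partite holes. They avoid regularity, but rely on
Theorem~\ref{thm:AFL} and on Kahn's matching theorem~\cite{Kahn}, and they lose
$o(n)$ in the size of the matching. Kan, Lu and Yuan~\cite{KLY} described the
extremal and near-extremal colourings of large complete hosts. They shortened the
rigidity argument of~\cite{LTWY} by working with a limiting measure, while
keeping regularity, LP duality and switching.

Our middle step is not new in substance. Lemma~\ref{lem:rigid} is the
calculation of \cite[Lemma~4.2]{LTWY} and \cite[Lemma~2.1]{KLY}, done with an
error term in place of a limit. Lemma~\ref{lem:stable} is a version of
\cite[Lemma~4.3]{LTWY} and \cite[Theorem~1.2]{KLY}. The use of frequent rounded
vectors and of Carath\'eodory's theorem is also from~\cite{LTWY}. We prove all
these statements in full.

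We do not know an earlier source for Lemma~\ref{lem:weights}. Its tools are
standard: Owen's multilinear extension~\cite{Owen} and the $p$-biased Fourier
expansion~\cite[Section~8.4]{OD}. It is close in spirit to the theorem of
Wooders and Zame~\cite{WZ} that the Shapley value of a large game lies in the
approximate core. In the last step, the sets we call stems were used
in~\cite{LTWY,KLY} to cover exceptional vertices, and~\cite{KLY} labels such
vertices by a popular colour. We label all vertices outside the chosen stems in
this way, so no exceptional vertices have to be covered separately. Reducing a
hypergraph matching problem to a bipartite one is a familiar device; see, for
example,~\cite{KO}.

\subsection{A further application}

The same weights give the structural reduction of~\cite{LTWY} in a few lines. An
edge-colouring is an \emph{$r$-strip colouring} if there is a partition of the
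vertices into at most $r$ parts such that the sizes of the intersections of an
edge with the parts determine its colour. Following~\cite{KM}, call a $t$-graph
an \emph{$s$-connector} if, for any $t$ disjoint vertex sets of size at least
$s$, some edge meets all of them.

\begin{theorem}\label{thm:strip}
For all $r\ge1$, $t\ge2$ and $\xi>0$ there is $\eta>0$ such that the following
holds for large $n$. For every $r$-edge-colouring $\chi$ of a $t$-uniform
$\eta n$-connector on $n$ vertices, some $r$-strip $r$-edge-colouring $\psi$ of
$K_n^{(t)}$ satisfies $\nu(\psi)\le\nu(\chi)+\xi n$.
\end{theorem}

This contains \cite[Theorem~3.2]{LTWY}, since the pseudorandom hosts considered
there are connectors. It is not needed for Theorem~\ref{thm:main}. We do not
treat the graph-tiling results of~\cite{LTWY}.

\subsection{Organization}

After an overview in Section~\ref{sec:overview}, we construct and analyse the
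weights in Section~\ref{sec:weights}. Theorems~\ref{thm:main}
and~\ref{thm:strip} are proved in Section~\ref{sec:robust}.
Section~\ref{sec:conclusion} discusses the constants and another consequence of
the main lemma.

\section{Proof overview}\label{sec:overview}

Throughout, $r\ge1$, $t\ge2$ and $L:=t+r-1$. The following standard colouring
guides the proof. Take positive integers $b_1,\dots,b_r$ with sum $L$ and
disjoint sets $A_i$ of size $b_im-1$. Since $\sum_i(b_i-1)=t-1$, every $t$-subset
of their union has at least $b_i$ vertices in some $A_i$, and we give it such a
colour $i$. This colouring has $Lm-r$ vertices and no monochromatic matching of
size $m$. We must show that one more vertex forces such a matching in every
colouring.

\subsection{Weights and rigidity}

Fix a colour and keep each vertex independently with probability $p$. Weight a
vertex by the expected amount that its presence adds to the matching number. For
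a suitable $p$, the total weight is at most slightly more than the matching
number. Adding all vertices of an edge gains at least $1$, and Parseval's
identity shows that this gain is nearly the sum of the individual gains, apart
from $O(n^{t-1})$ edges. In a counterexample, a convexity argument then forces
the weight in colour $i$ to be about $1/b_i$ on a class $A_i$ and about $0$
elsewhere. So a counterexample resembles the colouring above.

\subsection{The exact matching}

Choose $m$ disjoint $(t-1)$-sets, each with $b_i-1$ vertices in $A_i$ for all
$i$. At least $r(m-1)+1$ vertices remain. Label each of them with a colour in
which it extends many of the chosen sets. Some $m$ vertices get the same label,
and Hall's theorem matches them to the chosen sets in that colour.

\section{Covering weights for hypergraph matchings}\label{sec:weights}

\subsection{Preliminaries}

We write $\nu(\cH)$ for the matching number of $\cH$, and $z^{(i)}$ for the
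$i$th coordinate of a vector $z$. For a function $f$ on vertices, put
$f(X):=\sum_{v\in X}f(v)$. We will use the bound $\binom Nj\ge(N/t)^j$ for
integers $0\le j\le t\le N$.

Hall's theorem says that a bipartite graph with classes of equal size has a
perfect matching if every subset $Y$ of the first class has at least $|Y|$
neighbours. Carath\'eodory's theorem says that each point in the convex hull of
a subset of $\mathbb R^d$ is a convex combination of at most $d+1$ points of
that subset.

\begin{observation}\label{obs:cara}
Let $K\subseteq\mathbb R^r$ be finite and let $y\in\conv K$. There are
$z_1,\dots,z_r\in K$, not necessarily distinct, and positive
$\lambda_1,\dots,\lambda_r$ with sum $1$, such that $\sum_j\lambda_jz_j\le y$
coordinatewise.
\end{observation}

\begin{proof}
Move $y$ as far as possible within $\conv K$ in the direction $(-1,\dots,-1)$.
The point reached lies on a supporting hyperplane, so it is in the convex hull
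of the points of $K$ on that hyperplane. By Carath\'eodory's theorem with
$d=r-1$, at most $r$ of them are needed. If fewer than $r$ have positive
coefficients, repeat one of these and split its coefficient.
\end{proof}

\subsection{Step I: Weights from random vertex sets}

\begin{lemma}\label{lem:weights}
Let $\cH$ be a $t$-graph on an $n$-set $V$, let $k\ge4$ be an integer, and put
$\eps=1/k$. There are a function $w:V\to\{0,\eps,2\eps,\dots,1\}$ and a graph
$\Gamma$ on $V$ of maximum degree at most $t(8k)^{t+1}$ such that
$w(V)\le\nu(\cH)+4\eps n$, and $w(e)\ge1$ for every edge $e$ of $\cH$ that is
an independent set in $\Gamma$.
\end{lemma}

\begin{proof}
For $x\in[0,1]^V$, let $F(x)$ be the expectation of $\nu(\cH[W])$, where $W$
contains each vertex $v$ independently with probability $x_v$. Then $F$ is a
multilinear polynomial, and $0\le F\le\nu(\cH)\le n/2$ on $[0,1]^V$. By the mean
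value theorem, there is $p\in[\eps,1-\eps]$ at which the derivative of
$q\mapsto F(q,\dots,q)$ is at most $\nu(\cH)/(1-2\eps)\le\nu(\cH)+2\eps n$.
Expand $F$ about this point:
\[
F(x)=\sum_{S\subseteq V}a_S\prod_{u\in S}(x_u-p).
\]
With $a_v:=a_{\{v\}}$, the choice of $p$ says that
\begin{equation}\label{eq:total}
\sum_{v\in V}a_v\le\nu(\cH)+2\eps n.
\end{equation}

Adding a vertex raises the matching number by $0$ or $1$. Hence
\[
\partial_vF(x)=\sum_{S\ni v}a_S\prod_{u\in S\setminus\{v\}}(x_u-p)
\]
takes only the values $0$ and $1$ on $\{0,1\}^V$. Evaluate it at independent
Bernoulli variables of mean $p$. The products in the sum are then orthogonal, so
the first and second moments give
\begin{equation}\label{eq:parseval}
0\le a_v\le1\qquad\text{and}\qquad
\sum_{S\ni v}a_S^2\bigl(p(1-p)\bigr)^{|S|-1}\le1.
\end{equation}
Call $S$ \emph{heavy} if $2\le|S|\le t$ and $|a_S|>2^{-t}\eps$. Since
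$p(1-p)\ge\eps/2$, each heavy set containing $v$ contributes at least
$(\eps/8)^{t+1}$ to the sum in~\eqref{eq:parseval}. So every vertex lies in at
most $(8k)^{t+1}$ heavy sets. Let $\Gamma$ join two vertices when some heavy set
contains both. Its maximum degree is at most $t(8k)^{t+1}$.

Now let $e$ be an edge of $\cH$ that is independent in $\Gamma$, so that $e$
contains no heavy set. For every $W\subseteq V\setminus e$ we have
$\nu(\cH[W\cup e])\ge\nu(\cH[W])+1$. Thus, with the variables outside $e$ fixed
at $p$, changing all variables in $e$ from $0$ to $1$ raises $F$ by at least
$1$. In terms of the expansion,
\[
1\le\sum_{S\subseteq e}a_S\bigl((1-p)^{|S|}-(-p)^{|S|}\bigr)
\le\sum_{v\in e}a_v+\sum_{S\subseteq e,\ |S|\ge2}|a_S|
\le\sum_{v\in e}a_v+\eps.
\]
Put $w(v):=\min\{1,\ \eps\lceil a_v/\eps\rceil+\eps\}$. Then $w(e)\ge1$ for every
such $e$. Also $w(v)\le a_v+2\eps$, so~\eqref{eq:total} gives the bound on
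$w(V)$.
\end{proof}

\subsection{Step II: Frequent types and rigidity}\label{sec:types}

Let $\chi$ be an $r$-edge-colouring of a $t$-graph $\cG$ on an $n$-set $V$.
Given an integer $k\ge4$, put
\[
\eps:=1/k,\qquad \rho:=(k+1)^{-r-1},\qquad D:=rt(8k)^{t+1}.
\]
Apply Lemma~\ref{lem:weights} to each colour class. This gives functions
$w_1,\dots,w_r$ and $r$ graphs, whose union $\Gamma$ has maximum degree at most
$D$. The \emph{type} of a vertex $v$ is the vector $(w_1(v),\dots,w_r(v))$. Let
$K$ be the set of types shared by at least $\rho n$ vertices, and let $U$ be the
set of vertices with type in $K$.

\begin{observation}\label{obs:types}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] $w_i(V)\le\nu(\chi)+4\eps n$ for every $i\in[r]$.
\item[(ii)] If an edge $e$ of colour $i$ is independent in $\Gamma$, then
$w_i(e)\ge1$.
\item[(iii)] $|V\setminus U|\le\eps n$, and some point of $\conv K$ has all
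coordinates at most $\nu(\chi)/n+6\eps$.
\end{enumerate}
\end{observation}

\begin{proof}
Parts (i) and (ii) restate the lemma. There are at most $(k+1)^r$ types, so
$|V\setminus U|\le(k+1)^r\rho n\le\eps n$. The average type of a vertex of $U$
has all coordinates at most $(\nu(\chi)/n+4\eps)/(1-\eps)$. This is at most
$\nu(\chi)/n+6\eps$, because $\nu(\chi)\le n/2$ and $\eps\le1/4$.
\end{proof}

Call a finite subset of $[0,1]^r$ \emph{covering} if every sum of $t$ of its
points, with repetition allowed, has a coordinate that is at least $1$.

\begin{lemma}\label{lem:rigid}
Let $K\subseteq[0,1]^r$ be covering and let $0\le\gamma<1/(2t)$. Suppose that
some point of $\conv K$ has all coordinates at most $1/(L-\gamma)$. Then there
are positive integers $b_1,\dots,b_r$ with sum $L$ such that every $z\in K$
satisfies $b_iz^{(i)}\ge1-2t\gamma$ for some $i\in[r]$.
\end{lemma}

\begin{proof}
Observation~\ref{obs:cara} gives $z_1,\dots,z_r\in K$ and positive
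$x_1,\dots,x_r$ with sum $L-\gamma$ such that all coordinates of $\sum_jx_jz_j$
are at most $1$. Put
\[
b_j:=\lceil x_j\rceil\qquad\text{and}\qquad s:=\sum_{j=1}^r(b_j-1)z_j .
\]
Since $b_j-1<x_j$, all coordinates of $s$ are less than $1$. As $K$ is covering,
this forces $\sum_j(b_j-1)\le t-1$, that is, $\sum_jb_j\le L$. But
$\sum_jb_j\ge L-\gamma>L-1$, so $\sum_jb_j=L$. Hence $s$ is a sum of exactly
$t-1$ points of $K$, and each $b_j$ is at most $t$. Moreover,
$\sum_j(b_j-x_j)=\gamma$, so
\begin{equation}\label{eq:tight}
s^{(i)}+z_1^{(i)}+\dots+z_r^{(i)}=\sum_{j=1}^rb_jz_j^{(i)}\le1+\gamma
\qquad(i\in[r]).
\end{equation}

For each $j$, choose a coordinate $i=\sigma(j)$ with $s^{(i)}+z_j^{(i)}\ge1$.
By~\eqref{eq:tight} and then the definition of $s$,
\begin{equation}\label{eq:axis}
\sum_{h\ne j}z_h^{(i)}\le\gamma\qquad\text{and}\qquad
b_jz_j^{(i)}\ge1-(t-1)\gamma .
\end{equation}
In particular $z_j^{(i)}>1/(2t)>\gamma$, so $j$ is the only index $h$ with
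$z_h^{(i)}>\gamma$. Thus $\sigma$ is a permutation, and we renumber the pairs
$(z_j,b_j)$ so that it is the identity.

Finally, let $z\in K$ and choose $i$ with $s^{(i)}+z^{(i)}\ge1$. Then
$z^{(i)}\ge z_i^{(i)}-\gamma$ by~\eqref{eq:tight}, and so
$b_iz^{(i)}\ge1-2t\gamma$ by~\eqref{eq:axis}.
\end{proof}

\section{The robust theorem and the strip reduction}\label{sec:robust}

\subsection{The vertex classes}

Given a partition $V=A_1\cup\dots\cup A_r$ and integers $b_1,\dots,b_r$, call a
$t$-set $e$ \emph{bad} if it is not an edge of $\cG$, or if it is an edge whose
colour $i$ satisfies $|e\cap A_i|<b_i$.

\begin{lemma}\label{lem:stable}
For every $0<\theta\le1$ there are $0<c\le\theta$ and $n_1$ with the following
property. Let $\cG$ be a $t$-graph on a set $V$ of $n\ge n_1$ vertices with at
most $cn^t$ non-edges, and let $\chi$ be an $r$-edge-colouring of $\cG$ with
$\nu(\chi)\le n/L$. Then there are positive integers $b_1,\dots,b_r$ with sum
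$L$ and a partition $V=A_1\cup\dots\cup A_r$ such that
$|A_i|\ge(b_i/L-\theta)n$ for every $i$, and at most $\theta n^t$ of the
$t$-sets are bad.
\end{lemma}

\begin{proof}
Use the notation of Section~\ref{sec:types} with $k:=\lceil60L^3/\theta\rceil$.
Put $c:=(\rho/t)^t/4$ and $n_1:=D/c$, so that $c\le\theta/4$ and $\rho n\ge t$.

Call a $t$-set \emph{clean} if it is an edge of $\cG$ and is independent in
$\Gamma$. All but at most $cn^t+Dn^{t-1}\le2cn^t$ of the $t$-sets are clean.
Every multiset of $t$ types from $K$ is realized by at least
$(\rho n/t)^t=4cn^t$ sets of $t$ vertices, and hence by a clean one. So $K$ is
covering, by Observation~\ref{obs:types}(ii).

Put $\gamma:=6L^2\eps<1/(2t)$. Since $1/L+6\eps\le1/(L-\gamma)$,
Observation~\ref{obs:types}(iii) lets us apply Lemma~\ref{lem:rigid}, which gives
$b_1,\dots,b_r$. Place each $v\in U$ in a class $A_i$ for which
$b_iw_i(v)\ge1-2t\gamma$, and place the other vertices arbitrarily.

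Consider the functions $g_i:=b_iw_i-\mathbf 1_{A_i}$. By
Observation~\ref{obs:types}(i),
\[
\sum_{i=1}^rg_i(V)=\sum_{i=1}^rb_iw_i(V)-n\le4L\eps n .
\]
The value $g_i(v)$ can be negative only when $v\in A_i$. In that case it is at
least $-2t\gamma$ if $v\in U$, and at least $-1$ otherwise. Therefore
\begin{equation}\label{eq:l1}
\sum_{i=1}^r\sum_{v\in V}|g_i(v)|\le4L\eps n+2(2t\gamma+\eps)n
\le30L^3\eps n\le\frac{\theta n}2 .
\end{equation}
Both conclusions follow from~\eqref{eq:l1}. First, for every $j$,
\[
n-|A_j|=\sum_{i\ne j}\bigl(b_iw_i(V)-g_i(V)\bigr)
\le\frac{L-b_j}{L}\,n+4L\eps n+\frac{\theta n}2
\le\Bigl(1-\frac{b_j}L+\theta\Bigr)n .
\]
Second, a clean bad set $e$ of colour $i$ has $g_i(e)\ge b_i-(b_i-1)=1$. Each
vertex lies in at most $n^{t-1}$ sets of size $t$, so there are at most
$\theta n^t/2$ clean bad sets. At most $2cn^t\le\theta n^t/2$ sets are not
clean.
\end{proof}

\subsection{Proof of the robust theorem}\label{sec:proof}

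\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\alpha:=(2Lt)^{1-t}$ and $\theta:=\alpha/(12L^3)$. Take $c$ and $n_1$ from
Lemma~\ref{lem:stable}, applied with $\theta^2$ in place of $\theta$. Choose
$n_0\ge\max\{n_1,2Lt\}$ so that $2^{n/(2L)}>n$ for all $n\ge n_0$. The integer
$m:=\lfloor(n+r-1)/L\rfloor$ satisfies
\[
m\ge\frac n{2L},\qquad m-1\le\frac nL,\qquad n-(t-1)m\ge r(m-1)+1 .
\]
Suppose that $\nu(\chi)\le m-1$. Since $\cG$ has at most $cn^t$ non-edges, the
lemma gives integers $b_i$ and classes $A_i$ with
$|A_i|\ge(b_i/L-\theta^2)n$ and at most $\theta^2n^t$ bad sets.

A \emph{stem} is a set with exactly $b_i-1$ vertices in $A_i$ for every $i$. It
has size $t-1$, and the definition of a bad set gives the following.
\begin{equation}\label{eq:stem}
\text{If $T$ is a stem and $x\in A_j\setminus T$, then $T\cup\{x\}$ is bad or is
an edge of colour $j$.}
\end{equation}
Call a stem \emph{typical} if it lies in at most $\theta n$ bad sets. By double
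counting, at most $t\theta n^{t-1}\le\alpha n^{t-1}/2$ stems are not typical.

\smallskip\noindent\emph{Choosing the stems.}
Choose $T_1,\dots,T_m$ in turn, each uniformly at random among the typical stems
disjoint from the earlier ones. At each step, every $A_i$ has at least
$|A_i|-(b_i-1)(m-1)\ge n/(2L)$ unused vertices. So at least $\alpha n^{t-1}$
stems avoid the earlier ones, and at least $\alpha n^{t-1}/2$ of them are
typical.

Say that a stem $T$ \emph{fails} a vertex $x$ if $x\notin T$ and $T\cup\{x\}$ is
not an edge of $\cG$. By the degree condition, at most $cn^{t-1}$ stems fail
$x$. Whatever the earlier choices were, $T_\ell$ therefore fails $x$ with
probability at most $2c/\alpha\le1/16$. The probability that some vertex is
failed by at least $m/2$ of the chosen stems is then at most
\[
n\cdot2^m\cdot16^{-m/2}=n2^{-m}<1 .
\]
Fix a choice of $T_1,\dots,T_m$ for which there is no such vertex.

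\smallskip\noindent\emph{Choosing the colour.}
Each vertex outside $T_1\cup\dots\cup T_m$ forms an edge with at least $m/2$ of
the chosen stems. Label it with a colour that appears on at least $m/(2r)$ of
these edges. At least $r(m-1)+1$ vertices are labelled, so there is a set $X$ of
$m$ vertices with the same label, say $i$. Let $B$ be the bipartite graph between
$X$ and $\{T_1,\dots,T_m\}$ in which $x$ is adjacent to $T_\ell$ when
$T_\ell\cup\{x\}$ is an edge of colour $i$. Every $x\in X$ has degree at least
$m/(2r)$ in $B$.

\smallskip\noindent\emph{Checking Hall's condition.}
By~\eqref{eq:stem}, each edge of $B$ at a vertex $x\in X\setminus A_i$ gives a
pair $(x,T_\ell)$ for which $T_\ell\cup\{x\}$ is bad. The stems are typical, so
there are at most $m\theta n$ such pairs, and hence
$|X\setminus A_i|\le2r\theta n$. By~\eqref{eq:stem} again, each $T_\ell$ is
adjacent to all but at most $\theta n$ vertices of $X\cap A_i$. So the number of
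non-neighbours of $T_\ell$ in $X$ is at most
\[
(2r+1)\theta n\le\frac{n}{4L^2}\le\frac m{2r}.
\]
Let $Y\subseteq X$ be non-empty. If $|Y|\le m/(2r)$, then any one vertex of $Y$
has at least $|Y|$ neighbours. Otherwise all $m$ stems have a neighbour in $Y$.
By Hall's theorem, $B$ has a perfect matching. This gives $m$ disjoint edges of
colour $i$ in $\cG$, a contradiction.
\end{proof}

\subsection{The strip reduction}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Use the notation of Section~\ref{sec:types} with an integer
$k\ge\max\{4,7/\xi\}$, and put $\eta:=\rho/(2t(D+1))$. For large $n$ we have
$t(D+1)\lceil\eta n\rceil\le\rho n$. Given $y_1,\dots,y_t\in K$, we can therefore
choose sets $X_1,\dots,X_t$ in turn, where $X_j$ consists of
$\lceil\eta n\rceil$ vertices of type $y_j$ that lie in no earlier set and have
no $\Gamma$-neighbour in one. Some edge meets all these sets, and it is
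independent in $\Gamma$. So $K$ is covering, by Observation~\ref{obs:types}(ii).

We finish as in~\cite{LTWY}. Observations~\ref{obs:cara}
and~\ref{obs:types}(iii) give a convex combination $\sum_{j=1}^r\lambda_jz_j$ of
points of $K$ with all coordinates at most $\nu(\chi)/n+6\eps$. Split the
vertices of $K_n^{(t)}$ into $r$ parts, the $j$th of size at most
$\lambda_jn+1$, and assign the vector $z_j$ to each vertex of the $j$th part. Let
$\psi(e)$ be the first coordinate in which the vectors on $e$ sum to at least
$1$. This defines an $r$-strip colouring. A matching of colour $i$ has size at
most
\[
\sum_{j=1}^r(\lambda_jn+1)z_j^{(i)}\le\nu(\chi)+6\eps n+r,
\]
which is at most $\nu(\chi)+\xi n$ for large $n$.
\end{proof}

\section{Concluding remarks and further directions}\label{sec:conclusion}

\subsection{Explicit constants and growing uniformity}

In the proof of Theorem~\ref{thm:main}, the quantities $1/\theta$ and
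$k=\lceil60L^3/\theta^2\rceil$ are at most $L^{O(t)}$. Here and below the implied
constants are absolute. Hence $1/\rho\le L^{O(rt)}$ and $D\le L^{O(t^2)}$, so
$1/c=4(t/\rho)^t$ and $n_1=D/c$ are at most $L^{O(rt^2)}$. The other two
conditions on $n$ hold once $n\ge L^{O(1)}$. We may therefore take
\[
\max\{1/c,\ n_0\}\le(t+r-1)^{O(rt^2)} .
\]
For fixed $r$, this proves the exact AFL bound without topology whenever
$t=o\bigl(\sqrt{\log n/\log\log n}\bigr)$. Liu, Turevskii, Wang and
Yan~\cite[Section~7.1]{LTWY} asked for quantitative bounds and for a
topology-free proof that allows $t$ to grow. We have not optimized the
constants, and it would be interesting to find the largest admissible
$c(r,t)$.

\subsection{Fractional matchings}

Lemma~\ref{lem:weights} makes no assumption on the density of $\cH$. Suppose
that $\cH$ has a fractional matching of total weight $M$ in which the edges
through any pair of vertices have total weight at most $\beta$. The edges that
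are independent in $\Gamma$ carry weight at most $w(V)$, and the others carry
weight at most $\beta|E(\Gamma)|$. Hence, for every integer $k\ge4$,
\[
\nu(\cH)\ge M-\bigl(4/k+\beta t(8k)^{t+1}\bigr)n .
\]
This is a version, with additive error, of Kahn's form~\cite{Kahn} of the
Frankl--R\"odl--Pippenger theorem. The lemma may therefore be useful in other
problems where regularity or the nibble serves only to pass from fractional to
integral matchings.

\end{document}
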